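\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\cc{{\mathbb C}}
\newcommand\qq{{\mathbb Q}}
\newcommand\zz{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sF{{\mathcal F}}
\newcommand\sH{{\mathcal H}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sS{{\mathcal S}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ver{{\mathrm{ver}}}
\newcommand\hor{{\mathrm{hor}}}
\DeclareMathOperator{\coker}{coker}
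\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[The optimal monodromy theorem]{The optimal monodromy theorem for complex algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex algebraic variety of dimension $n$, and let $X^\phi$ be the infinite cyclic cover given by an epimorphism $\phi:\pi_1(X)\to\zz$. For $X$ smooth and quasi-projective, Budur, Liu and Wang bounded the Jordan blocks of the deck transformation on the torsion of $H_i(X^\phi,\cc)$ by $\min\{i+1,2n-i\}$. We prove this bound for all normal varieties, and for arbitrary varieties under a weight condition on $\phi$ which cannot be omitted. We show that it is attained for every $n$ and $i$, already by smooth varieties. If $X$ is smooth and quasi-projective and $\phi$ does not extend to a smooth compactification, we lower the bound to $\min\{i,2n-i-1\}$ for $i\geq1$, and we show that this is optimal as well.
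\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By the Monodromy Theorem of singularity theory, the monodromy on the $i$-th homology of a Milnor fibre is quasi-unipotent, with Jordan blocks of size at most $i+1$. This bound is sharp by examples of Malgrange \cite{Mal}. Budur, Liu and Wang \cite{BLW} found a global counterpart for smooth quasi-projective varieties, in which an infinite cyclic cover takes the place of the Milnor fibre. We answer two questions raised by their theorem: whether smoothness is needed, and what the optimal bound is.

\subsection{Infinite cyclic cover}
A \emph{variety} is a reduced separated scheme of finite type over $\cc$, possibly reducible. Let $X$ be a connected variety of dimension $n$. An epimorphism $\phi:\pi_1(X)\to\zz$, which we also regard as a class in $H^1(X,\zz)$, defines an infinite cyclic cover $X^\phi$. The Alexander module $H_i(X^\phi,\cc)$ is finitely generated over $R=\cc[t,t^{-1}]$. As in \cite{BLW}, we write $T_i(X,\phi)$ for its torsion submodule, and $\sS_\lambda(T_i(X,\phi))$ for the largest size of a Jordan block of $t$ on it with eigenvalue $\lambda$. The torsion vanishes unless $0\le i\le 2n-1$, and $i$ will always lie in this range. Put
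$$m(n,i)=\min\{i+1,\,2n-i\}.$$

\begin{theorem}[{\cite[Theorem 1.8]{BLW}}]\label{blw}
If $X$ is smooth and quasi-projective, then $\sS_\lambda(T_i(X,\phi))\le m(n,i)$ for all $\lambda\in\cc^*$.
\end{theorem}

For smooth $X$, the class $\phi$ has \emph{weight one} if it lies in $W_1H^1(X)$, that is, if it extends to a smooth compactification. It has \emph{weight two} if it is of Hodge type $(1,1)$, that is, if it comes from a morphism $X\to\cc^*$. Otherwise it has \emph{mixed type}.

For classes of weight two, Elduque, Geske, Herrad\'on Cueto, Maxim and Wang \cite{EGHMW} improved the bound to $1+\lfloor\frac12\min\{i,2n-2-i\}\rfloor$. For a morphism from a singular variety to $\cc^*$, the bound $\min\{i+1,2n-i-1\}$ is proved in \cite{EHMW}. For general classes on singular varieties, the closest result is due to Liu, Maxim and Wang \cite[Corollary 1.2]{LMW2}: if $W_0H^1(X)=0$, then $\sS_1(T_i(X,\phi))\le\min\{2i+2,2n\}$, and $\sS_1(T_1(X,\phi))\le 3$. For classes of weight one or of mixed type on smooth varieties, we know of no earlier improvement of Theorem \ref{blw}.

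\subsection{Singular varieties}
\begin{defn}
The class $\phi$ is \emph{admissible} if it lies in $f^*H^1(X',\qq)$ for some morphism $f:X\to X'$ to a connected variety with $W_0H^1(X')=0$.
\end{defn}

Every $\phi$ is admissible when $W_0H^1(X)=0$, in particular when $X$ is normal. On an arbitrary variety, classes pulled back from semi-abelian varieties are admissible. Our first result removes smoothness and quasi-projectivity from Theorem \ref{blw}, and refines its bound in terms of Hodge numbers.

\begin{theorem}\label{main1}
Let $X$ be a connected variety of dimension $n$, and let $\phi:\pi_1(X)\to\zz$ be an admissible epimorphism. Then for all $i$ and all $\lambda\in\cc^*$,
$$\sS_\lambda(T_i(X,\phi))\le\min\{i+1,\,2n-i\}.$$
More precisely, suppose that $\lambda^N=1$, and let $X_N$ be the $N$-fold cyclic cover defined by $\phi$. If the Hodge filtration satisfies $F^aH^i(X_N)=H^i(X_N)$ and $F^{b+1}H^{i+1}(X_N)=0$, then
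$$\sS_\lambda(T_i(X,\phi))\le\max\{0,\,b-a\}.$$
\end{theorem}

Only roots of unity occur as eigenvalues, by a theorem of Esnault and Kerz \cite{EK}. The second inequality is analogous to Schmid's bound for the local monodromy of a variation of Hodge structure \cite[Theorem 6.1]{Sch}.

The proof in \cite{LMW2}, following \cite{BR}, uses the weight grading of a model of $X$. We use the Hodge grading instead. The main point is that $\phi$ and its component in $F^1$ generate the same mixed Hodge substructure. Rescaling by the Hodge grading therefore turns the Alexander complex into a complex of constant rank.

\begin{ex}
Admissibility cannot be omitted. A finite simplicial complex, embedded in a standard simplex, is homotopy equivalent to the union of the complex affine spans of its faces. Apply this to a triangulated presentation complex of $\zz^r\rtimes_A\zz$. We obtain a reducible surface for which $t$ acts on $T_1(X,\phi)$ by any prescribed $A\in GL_r(\zz)$.
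\end{ex}

\subsection{Smooth quasi-projective varieties}
Our second result lowers the bound of Theorem \ref{blw} for every class which is not of weight one. The new case is that of mixed type.

\begin{theorem}\label{main2}
Let $X$ be a connected smooth quasi-projective variety of dimension $n$, and let $\phi:\pi_1(X)\to\zz$ be an epimorphism which is not of weight one. Then for $1\le i\le 2n-1$ and all $\lambda\in\cc^*$,
$$\sS_\lambda(T_i(X,\phi))\le\min\{i,\,2n-i-1\}.$$
\end{theorem}

Degree zero has to be excluded, since $T_0(X,\phi)=\cc$. Our third result is that neither of these numerical bounds can be lowered, in any dimension or degree.

\begin{theorem}\label{main3}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For $0\le i\le 2n-1$, there are a smooth quasi-projective $n$-fold $X$ and an epimorphism $\phi$ of weight one with $\sS_1(T_i(X,\phi))=\min\{i+1,2n-i\}$.
\item[(b)] For $1\le i\le 2n-2$, there are a smooth quasi-projective $n$-fold $X$ and an epimorphism $\phi$ of mixed type with $\sS_1(T_i(X,\phi))=\min\{i,2n-i-1\}$.
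\end{enumerate}
\end{theorem}

\subsection{Application}
For a fibre bundle over $S^1$, the infinite cyclic cover is homotopy equivalent to the fibre, and the deck transformation corresponds to the monodromy. This gives the following strengthening of \cite[Corollary 1.11(b)]{BLW}.

\begin{cor}
Consider a fibre bundle over $S^1$ whose fibre $F$ is connected and has finite Betti numbers. Suppose that its total space is homotopy equivalent to a normal variety $X$ of dimension $n$.
\begin{enumerate}
\item[(a)] The monodromy on $H_i(F,\cc)$ is quasi-unipotent, with Jordan blocks of size at most $m(n,i)$.
\item[(b)] If $X$ is smooth and quasi-projective, and a block of size $m(n,i)$ occurs for some $1\le i\le 2n-1$, then the class of the fibration extends to every smooth compactification of $X$.
\end{enumerate}
\end{cor}

\noindent{\it Convention.} Coefficients are complex when they are not indicated. Mixed Hodge substructures are defined over $\qq$, and we identify them with their complexifications.

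\section{Preliminaries}

\subsection{Alexander modules}
Let $K$ be a bounded cochain complex of free $\cc[[x]]$-modules of finite rank. The torsion of $H^{i+1}(K)$ equals the torsion of $\coker(K^i\to K^{i+1})$. Let $e_i(K)$ be the least $e\ge0$ such that $x^e$ annihilates it.

We identify the points of $\Char(X)=\Hom(\pi_1(X),\cc^*)$ with rank one local systems. For $\xi\in H^1(X)$, let $L_\xi$ be the character $\gamma\mapsto\exp(-\langle\xi,\gamma\rangle)$. Fix a finite CW complex homotopy equivalent to $X$. For $\chi\in\Char(X)$ and $\zeta\in H^1(X)$, let $K(\chi,\zeta)$ be its cellular cochain complex over $\cc[[x]]$ with coefficients in $\chi\otimes L_{x\zeta}$. Completing $R$ at $t=1$ and applying the Universal Coefficient Theorem gives
\begin{equation}\label{exponent}
\sS_1(T_i(X,\phi))=e_i(K(1,\phi)).
\end{equation}

All our estimates come from the following observation.

\begin{lemma}\label{rescale}
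Let $V$ and $V'$ be finite dimensional $\zz$-graded vector spaces, and let $\Gamma$ act on each of them as multiplication by the degree. Let $A,A':V[[x]]\to V'[[x]]$ be $\cc[[x]]$-linear maps with $A=x^\Gamma A'x^{-\Gamma}$. Suppose that $V$ lies in degrees $\ge a$. Let $v\in V'[[x]]$ lie in degrees $\le b$ and be torsion in $\coker A$.

Then $v'=x^{b-\Gamma}v$ belongs to $V'[[x]]$ and is torsion in $\coker A'$. If $x^rv'\in\im A'$, then $x^{\max\{0,r+b-a\}}v\in\im A$.
\end{lemma}

\begin{proof}
Over $\cc((x))$, the operator $x^{b-\Gamma}$ carries the image of $A$ onto that of $A'$. If $x^rv'=A'u$ with $u\in V[[x]]$, then $x^{r+b-a}v=A(x^{\Gamma-a}u)$, and $x^{\Gamma-a}u\in V[[x]]$.
\end{proof}

\subsection{Hodge numbers}
Write $H^k(X)=\bigoplus I^{p,q}$ for Deligne's splitting of the mixed Hodge structure. On a bigraded space, let $P$, $Q$ and $W$ act on the part of type $(p,q)$ by $p$, $q$ and $p+q$ respectively. An element $(a,b)\in(\cc^*)^2$ acts there by $a^pb^q$. By \cite[Th\'eor\`eme 8.2.4]{De}, the types occurring in $H^k(X)$ satisfy
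\begin{equation}\label{range}
\max\{0,k-n\}\le p,q\le\min\{k,n\},
\end{equation}
and also $p+q\ge k$ if $X$ is smooth.

If $H\subset H^1(X)$ is a mixed Hodge substructure with $W_0H=0$, then a real class $\phi\in H$ decomposes in $H$ as
\begin{equation}\label{types}
\phi=\alpha+\bar\alpha+\theta,\qquad \alpha\in I^{1,0},\quad\bar\alpha\in I^{0,1},\quad\theta\in I^{1,1}.
\end{equation}

\subsection{The Structure Theorem}
A subtorus of $\Char(X)$ is a \emph{Hodge subtorus} if its Lie algebra is a mixed Hodge substructure of $H^1(X)$. The next result extends theorems of Simpson and of Budur and Wang.

\begin{theorem}[{Esnault--Kerz \cite[Section 1]{EK}}]\label{structure}
Let $f:X\to X'$ be a morphism of varieties, with $X'$ connected and $W_0H^1(X')=0$. Let $\sF$ be $Rf_*\cc_X$ or one of its perverse cohomology sheaves. Then each set
$$\{\chi\in\Char(X')\mid\dim H^j(X',\sF\otimes\chi)\ge k\}$$
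is a finite union of torsion translates of Hodge subtori.
\end{theorem}

It is proved in \cite{EK} for all arithmetic complexes. The complexes above are arithmetic because $f$ is defined over a finitely generated field.

Let $\phi$ be admissible by means of $f:X\to X'$, and put $H=f^*H^1(X')$. This is a mixed Hodge substructure with $W_0H=0$. By the projection formula and Theorem \ref{structure}, the jump loci
\begin{equation}\label{jump}
\{\chi\in\exp(H)\mid\dim H^j(X,\chi)\ge k\}
\end{equation}
are finite unions of torsion translates of Hodge subtori.

\subsection{Finite cover}\label{cover}
A locus \eqref{jump} either contains the subtorus $\{\lambda^\phi\mid\lambda\in\cc^*\}$ or meets it in finitely many torsion points. The eigenvalues of $t$ on $T_i(X,\phi)$ give points of this subtorus where a twisted Betti number exceeds its generic value. Hence they are roots of unity.

We now use the reduction of \cite[Section 2.3]{BLW}. The cover $\pi:X_N\to X$ is a connected variety of dimension $n$. The class $\phi_N=\pi^*\phi/N$ is an admissible epimorphism, whose cover is $X^\phi$ with deck transformation $t^N$. Therefore
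$$\sS_\lambda(T_i(X,\phi))\le\sS_1(T_i(X_N,\phi_N))\qquad\text{if }\lambda^N=1.$$
If $X$ is smooth and quasi-projective, so is $X_N$. Since $\pi^*$ is injective and strict for the weight filtration, $\phi_N$ has weight one only if $\phi$ does. So it suffices to prove Theorems \ref{main1} and \ref{main2} for $\lambda=1$ and $N=1$.

\section{Alexander complex and the bigraded model}

Keep $X$ and $H$ as above. The cellular cochain complexes of the $L_\xi$, for $\xi\in H$, form a complex $C$ of holomorphic vector bundles on $H$. We construct a homogeneous model of $C$ near the origin. The comparison with a thickened de Rham complex is that of \cite{DP} and \cite[Section 3]{BLW}; we need to keep track of the bigrading.

\begin{theorem}[{\cite[Section 6]{Mo}, \cite{Ha}, \cite{Na}, \cite[Sections 3--4]{CG}}]\label{bigraded}
The complex Sullivan minimal model $(\sM,d)$ of a connected variety has a bigrading which is compatible with products, is preserved by $d$, and induces Deligne's splitting on cohomology.
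\end{theorem}

\begin{prop}\label{model}
There are differentials $M^j(\xi):H^j(X)\to H^{j+1}(X)$, depending polynomially on $\xi\in H$, with the following properties.
\begin{enumerate}
\item[(a)] $M(\tau\xi)=\tau M(\xi)\tau^{-1}$ for all $\tau\in(\cc^*)^2$.
\item[(b)] On a neighbourhood of $0\in H$, the complexes of holomorphic vector bundles $M$ and $C$ are homotopy equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\sM^0=\cc$, we may regard $H$ as a space of closed elements of $\sM^1$. Choose a contraction of $\sM$ onto its cohomology which preserves the bigrading. It consists of an inclusion $\iota$, a projection $\rho$ and a homotopy $h$ with $1-\iota\rho=dh+hd$. Put
$$M(\xi)=\sum_{k\ge0}(-1)^k\rho\,\xi\,(h\xi)^k\iota,$$
where $\xi$ acts by multiplication. The sum is finite, because every component of $\xi$ raises the weight and $H^*(X)$ has bounded weights. Property (a) follows from the formula.

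Let $(\sO,\fm)$ be the ring of germs of holomorphic functions at $0\in H$, and let $\xi$ now be the tautological element of $H\otimes\fm$. By the homological perturbation lemma, $M\otimes\sO/\fm^r$ is a complex homotopy equivalent to $(\sM\otimes\sO/\fm^r,d+\xi)$.

Choose a smooth manifold homotopy equivalent to $X$, and a quasi-isomorphism from $\sM$ to its de Rham algebra $\Omega$ inducing the given identification on cohomology. Filtering by powers of $\fm$ shows that
$$(\sM\otimes\sO/\fm^r,d+\xi)\longrightarrow(\Omega\otimes\sO/\fm^r,d+\xi)$$
is a quasi-isomorphism. The target is the de Rham complex of the local system $L_\xi$ over $\sO/\fm^r$. Thus $M$ and $C$ are quasi-isomorphic modulo $\fm^r$, for every $r$.

Over $\sO$, write $C$ as the sum of a contractible complex and a complex $C'$ whose differential vanishes modulo $\fm$. As $M(0)=0$, the complexes $M$ and $C'$ are isomorphic modulo every $\fm^r$. Being a chain map is a linear condition. By the Artin--Rees lemma, a chain map modulo $\fm^r$, for $r$ large, is congruent modulo $\fm$ to a chain map over $\sO$. Hence $M\cong C'$ over $\sO$, which proves (b).
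\end{proof}

\begin{cor}\label{rank}
The rank of $M^j(\xi)$ depends only on $j$ and on the smallest mixed Hodge substructure containing $\xi$.
\end{cor}

\begin{proof}
By Proposition \ref{model}(b) and \eqref{jump}, the locus $\{\xi\mid\dim H^j(M(\xi))\ge k\}$ agrees near $0$ with a finite union of mixed Hodge substructures. Both sets are invariant under the elements $(a,a)\in(\cc^*)^2$, which contract $H$ to $0$ as $a\to0$. So they agree everywhere. The dimensions of the cohomology groups determine the ranks of the differentials.
\end{proof}

\section{Singular varieties and the Hodge filtration}

\begin{proof}[Proof of Theorem \ref{main1}]
By Section \ref{cover}, we may take $\lambda=1$ and $N=1$. By \eqref{exponent} and Proposition \ref{model}(b), we must bound the torsion of $\coker M^i(x\phi)$ over $\cc[[x]]$. Decompose $\phi$ as in \eqref{types}. Proposition \ref{model}(a), with $\tau=(x,1)$, gives
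$$M^i(x\phi)=x^P\,M^i(\alpha+\theta+x\bar\alpha)\,x^{-P}.$$

Let $c\in\cc$, possibly zero. A mixed Hodge substructure which contains $\alpha+\theta+c\bar\alpha$ contains its components $\alpha$ and $\theta$. Being real, it contains $\bar\alpha$ as well. So the smallest such substructure does not depend on $c$. By Corollary \ref{rank}, the matrix $M^i(\alpha+\theta+x\bar\alpha)$ has the same rank at $x=0$ as at a generic point. Its cokernel over $\cc[[x]]$ is therefore torsion free.

By assumption, $P\ge a$ on $H^i(X)$ and $P\le b$ on $H^{i+1}(X)$. Lemma \ref{rescale}, with $\Gamma=P$ and $r=0$, now gives $\sS_1(T_i(X,\phi))\le\max\{0,b-a\}$. Finally, \eqref{range} allows $a=\max\{0,i-n\}$ and $b=\min\{i+1,n\}$, for which $b-a=m(n,i)$.
\end{proof}

\section{Smooth varieties and the twisted Gysin model}

In this section $X$, $\phi$ and $i$ are as in Theorem \ref{main2}, $H=H^1(X)$, and $m=m(n,i)$. In \eqref{types} we have $\theta\ne0$. Put
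$$\eta=\alpha+\bar\alpha,\qquad\eta_z=z\alpha+z^{-1}\bar\alpha\quad(z\in\cc^*),\qquad\eta'=\eta_{\sqrt{-1}}.$$
Rescaling by the weight will relate the line $x\phi$ to the line $\theta+x\eta$. We therefore begin by studying $K(\chi,\eta)$ for general characters $\chi$ in the direction of $\theta$.

\subsection{Choice of the character}
Let $H_\theta$ be the smallest mixed Hodge substructure containing $\theta$. It lies in $W_1H+\cc\phi$, so its part of weight two has dimension one. It corresponds to a quotient $G$ of the quasi-Albanese variety of $X$; see \cite[Section 10]{De}. Thus $G$ is an extension of an abelian variety by $\cc^*$, and there is a morphism $g:X\to G$ which identifies $H^1(G)$ with $H_\theta$.

Compactify $G$ to a $\mathbb P^1$-bundle $\overline G$. Choose a smooth projective compactification $\overline X$, with simple normal crossing boundary, such that $g$ extends to $\overline X\to\overline G$. Let $Y$ be the preimage of $G$. Then $g:Y\to G$ is proper, and $\theta$ has nonzero residue along each component of the divisor $D^\infty=\overline X\setminus Y$. Denote the remaining boundary components by $D_j$. Put $D_J=\bigcap_{j\in J}D_j$ and $Y_J=Y\cap D_J$, with $Y_\emptyset=Y$. By the decomposition theorem \cite{BBD},
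\begin{equation}\label{decomposition}
Rg_*\cc_{Y_J}\cong\bigoplus_k\sP^k_J[-k],
\end{equation}
where the $\sP_J^k$ are semi-simple perverse sheaves on $G$.

Let $\TT\subset\Char(G)$ be the Zariski closure of $\{L_{y\theta}\mid y\in\cc\}$. It is a subtorus, and it lies in no proper Hodge subtorus. Call $\chi\in\TT$ \emph{good} if it has finite order, has nontrivial monodromy around each component of $D^\infty$, and satisfies
$$H^l(G,\sP_J^k\otimes\chi)=0\qquad\text{for all $J$, all $k$ and all $l\ne0$}.$$
The last condition holds on a dense open subset of $\Char(G)$, by generic vanishing on semi-abelian varieties \cite{Kr,LMW1}. By Theorem \ref{structure}, it fails only on finitely many translates of proper Hodge subtori, none of which contains $\TT$. Hence the good characters are Zariski dense in $\TT$.

\subsection{The twisted Gysin model}
Fix a good character $\chi$. The space $H^*(Y_J,\chi)$ is an eigenspace in the cohomology of a finite cyclic cover of $Y_J$, and so it is bigraded. Following Morgan \cite{Mo}, put
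$$\sA^k=\bigoplus_JH^{k-|J|}(Y_J,\chi)(-|J|),$$
and let $d$ be the alternating sum of the Gysin maps. The classes $\alpha,\bar\alpha\in H^1(\overline X)$ act on $\sA$ by cup product, with the usual signs. The operators $d$, $\alpha$ and $\bar\alpha$ have types $(0,0)$, $(1,0)$ and $(0,1)$.

\begin{lemma}\label{gysin}
The summand of $\sA^k$ indexed by $J$ is pure of weight $k+|J|$. The complex $(\sA[[u,v]],d+u\alpha+v\bar\alpha)$ is homotopy equivalent over $\cc[[u,v]]$ to the cellular cochain complex of $X$ with coefficients in $\chi\otimes L_{u\alpha+v\bar\alpha}$.
\end{lemma}

\begin{proof}
Let $N$ be the order of $\chi$. Give $\overline X$ the structure of a K\"ahler orbifold with isotropy of order $N$ along each component of $D^\infty$. Then $\chi$ defines a finite cyclic orbifold cover $Z$. The preimages $Z_J$ of the $D_J$ are compact K\"ahler suborbifolds. They satisfy the Hodge decomposition and the $dd^c$-lemma; see \cite{Ba} and \cite[Section 2.5]{PS}. The local monodromies of $\chi$ along $D^\infty$ are nontrivial, so the $\chi$-part of $H^*(Z_J)$ equals both $H_c^*(Y_J,\chi)$ and $H^*(Y_J,\chi)$. This proves purity.

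Represent $\alpha$ by a holomorphic form, and put $\zeta=u\alpha+v\bar\alpha$. Consider the double complex $\bigoplus_J\Omega^\bullet(Z_J)[[u,v]]$ of orbifold forms, with the restriction maps and the de Rham differential twisted by $-\zeta$. Its $\chi^{-1}$-part computes the compactly supported cohomology of $X$ with coefficients in $\chi^{-1}\otimes L_{-\zeta}$. The quasi-isomorphisms
$$\Omega^\bullet(Z_J)\longleftarrow\ker d^c\longrightarrow H^*(Z_J)$$
of \cite{DGMS} commute with restrictions, with the deck group, and with multiplication by $\alpha$ and $\bar\alpha$. We may therefore replace forms by cohomology in the double complex. Now dualize, and apply Poincar\'e duality on $X$ and on each $Y_J$. The restrictions become Gysin maps, and we obtain the stated complex.
\end{proof}

In particular, $\sA^i$ has weights between $i$ and $2i$, and the types of $\sA^k$ satisfy \eqref{range}. We next split off the classes which are carried by finitely many fibres of $g$.

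\begin{lemma}\label{split}
There is a bigraded decomposition $\sA=\sA_\ver\oplus\sA_\hor$, compatible with the sum over $J$ and preserved by $d$, $\alpha$ and $\bar\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] The types of $\sA^i_\ver$ satisfy $p,q\ge\max\{1,i-n+1\}$.
\item[(b)] $\sA^i_\hor$ has weights $\le 2i-1$, and $\sA_\hor^{i+1}$ has weights $\le 2n-1$.
\item[(c)] If $a,a'\in H^1(Y_J,\chi)_\hor$ and $\eta a=\eta'a'$, then $\eta a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi$ is good, $H^k(Y_J,\chi)=H^0(G,\sP_J^k\otimes\chi)$ canonically. The Gysin maps and the cup products come from morphisms in the derived category of $G$. Under this identification they are therefore induced by morphisms of perverse sheaves. Write $\sP_J^k=\sP^k_{J,\ver}\oplus\sP^k_{J,\hor}$, where the first summand collects the simple summands supported at points. Every morphism respects these decompositions, so they induce a decomposition of $\sA$ preserved by $d$, $\alpha$ and $\bar\alpha$.

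Let $S\subset G$ be a finite set containing the supports of all $\sP^k_{J,\ver}$, and let $F_J=Y_J\cap g^{-1}(S)$. A simple perverse sheaf with positive dimensional support has zero stalk and costalk in degree $0$ at every point. Hence \eqref{decomposition} gives
\begin{align*}
H^k(Y_J,\chi)_\ver&=\im\big(H^k_{F_J}(Y_J,\chi)\to H^k(Y_J,\chi)\big),\\
H^k(Y_J,\chi)_\hor&=\ker\big(H^k(Y_J,\chi)\to H^k(F_J,\chi)\big).
\end{align*}
On the cyclic cover both maps are morphisms of mixed Hodge structures, so the two subspaces are bigraded.

(a) For $J\ne\emptyset$, the whole summand of $\sA^i$ has $p,q\ge\max\{|J|,i-n+|J|\}$ by \eqref{range}. For $J=\emptyset$, the variety $F=F_\emptyset$ is complete, and $\dim F\le n-1$ because $g$ is not constant. The vertical part injects into $H^i(F,\chi)$, where $p,q\ge i-n+1$. It is also a quotient of $H^i_F(Y,\chi)\cong H^{2n-i}(F,\chi^{-1})^\vee(-n)$, where $p,q\ge1$.

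(b) The complex \eqref{decomposition} has no cohomology sheaves in negative degrees. Hence the support of $\sP_J^k$ has dimension at most $k$. Thus $\sP^0_{J,\hor}=0$, and by Verdier duality $\sP_{J,\hor}^{2(n-|J|)}=0$. A nonzero summand of $\sA^i_\hor$ therefore has $|J|\le i-1$. A nonzero summand of $\sA_\hor^{i+1}$ has $i+1-|J|<2(n-|J|)$, that is, $i+1+|J|\le 2n-1$.

(c) We work on one connected component $V$ of $Y_J$, and write $\sP^k$ for the corresponding summand of $\sP^k_J$. We may assume $\sP^1_\hor\ne0$. Its support is then a curve, and its cohomology sheaf in degree $-1$ is a nonzero summand of $g_*\cc_V$. The latter sheaf has no local sections supported on a proper closed subvariety of $g(V)$. So $g(V)$ is a curve.

Consider the morphism
$$(\eta,-\eta'):\sP^1_\hor\oplus\sP^1_\hor\longrightarrow\sP^2.$$
At a general point of $g(V)$, with fibre $\Phi$, it is the cup product $H^0(\Phi)^{\oplus2}\to H^1(\Phi)$. By Stein factorization, $\alpha$ vanishes either on all components of $\Phi$ or on none. In the first case the morphism is generically zero, hence zero, and $\eta a=0$. In the second case $\eta$ and $\eta'$ are linearly independent on each component of $\Phi$. The morphism is then generically injective, hence injective, and it splits by semi-simplicity. Thus $\eta a=\eta'a'$ forces $a=0$.
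\end{proof}

\subsection{Torsion at a good character}
For a complex $K$ over $\cc[[x]]$, let $\sB_r(K)\subset H^{i+1}(K/xK)$ be the image of the submodule of $H^{i+1}(K)$ annihilated by $x^r$. Put $\sB_\infty(K)=\bigcup_r\sB_r(K)$. The Smith normal form shows that $e_i(K)\le r$ if and only if $\sB_r(K)=\sB_\infty(K)$. We abbreviate $\sB_r(K(\chi,\zeta))$ to $\sB_r(\chi,\zeta)$. This is a subspace of $H^{i+1}(X,\chi)$, and it does not change when $\zeta$ is multiplied by a nonzero scalar.

\begin{prop}\label{key}
If $\chi$ is good, then
\begin{enumerate}
\item[(i)] $e_i(K(\chi,\eta))\le m-1$;
\item[(ii)] $\bigcap_{z\in\cc^*}\sB_\infty(\chi,\eta_z)\subset\sB_{i-1}(\chi,\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{gysin} we may compute with $\sA$, and by Lemma \ref{split} we may treat its two summands separately. We have
\begin{equation}\label{three}
d+x\eta=x^W(d+\eta)x^{-W}=x^P(d+\alpha+x\bar\alpha)x^{-P}=x^Q(d+x\alpha+\bar\alpha)x^{-Q}.
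\end{equation}

Let $\zeta=u\alpha+v\bar\alpha$ with $(u,v)\in\cc^2\setminus\{0\}$. A mixed Hodge substructure contains $\zeta$ if and only if it contains $\alpha$ and $\bar\alpha$. By \eqref{jump}, the Betti numbers of $K(\chi,\zeta)$ over $\cc((x))$ are thus independent of $(u,v)$. Since $d+x\zeta=x^W(d+\zeta)x^{-W}$, the rank of $d+\zeta$ on $\sA^i$ is independent of $(u,v)$. By semicontinuity, the same holds on each summand. Consequently, on each summand, the three maps
\begin{equation}\label{free}
d+\eta,\qquad d+\alpha+x\bar\alpha,\qquad d+x\alpha+\bar\alpha
\end{equation}
have torsion free cokernels over $\cc[[x]]$.

(i) On $\sA_\ver$, apply Lemma \ref{rescale} with $\Gamma=P$. By Lemma \ref{split}(a), the torsion exponent is at most
$$\min\{i+1,n\}-\max\{1,i-n+1\}=m-1.$$
On $\sA_\hor$, Lemma \ref{split}(b) shows that the image of $d+x\eta$ in degree $i+1$ has weights at most $\min\{2i,2n-1\}$. The same is then true of every vector which is torsion in the cokernel. Lemma \ref{rescale} with $\Gamma=W$ bounds the exponent by $\min\{2i,2n-1\}-i=m-1$.

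(ii) The group $(\cc^*)^2$ permutes the lines $\cc\eta_z$, so the intersection in (ii) is bigraded. It suffices to consider an element $\beta$ of it which has pure type $(p,q)$ and is vertical or horizontal. All elements below are taken in the same summand as $\beta$. Put $w=p+q$.

If $x$ is given weight $-1$, then $d+x\eta$ is homogeneous on $\sA[x]$. So $\beta$ lifts to a homogeneous torsion cocycle of weight $w$. Write a multiple of this cocycle by a power of $x$ as the coboundary of a homogeneous element, and compare coefficients. We obtain elements $a_j\in\sA^i$ of weight $j$ such that $da_j+\eta a_{j-1}=0$ for $j<w$, and $da_w+\eta a_{w-1}$ represents $\beta$. Then $b=\eta a_{w-1}$ also represents $\beta$, and
\begin{equation}\label{chain}
(d+x\eta)\sum_{i\le j<w}x^{j-i}a_j=x^{w-i}b.
\end{equation}
In the same way, $\beta$ has a representative $\eta'a'_{w-1}$. If $w\le 2i-1$, we are done by \eqref{chain}. If $w\ge 2i+2$, then $a_{w-1}=0$. Three cases remain.

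\emph{Case 1: $w=2i+1$.} There are no $d$-coboundaries of this weight in $\sA^{i+1}$, so $\eta a_{w-1}=\eta'a'_{w-1}$. The elements $a_{w-1}$ and $a'_{w-1}$ lie in $\bigoplus_{|J|=i}H^0(Y_J,\chi)$. On each component of $Y_J$ where $\chi$ is trivial, $\eta$ and $\eta'$ are either both zero or linearly independent. Hence $b=0$.

\emph{Case 2: $w=2i$ and $\beta$ is horizontal.} By Lemma \ref{split}(b), there are no horizontal $d$-coboundaries of this weight. So $\eta a_{w-1}=\eta'a'_{w-1}$, with $a_{w-1}$ and $a'_{w-1}$ in $\bigoplus_{|J|=i-1}H^1(Y_J,\chi)_\hor$. Lemma \ref{split}(c) gives $b=0$.

\emph{Case 3: $w=2i$ and $\beta$ is vertical.} Suppose that $p\le i$; otherwise exchange the roles of $P$ and $Q$. The part of $\sA^i$ of weight $2i$ has type $(i,i)$. Thus $b$ differs from a cocycle of type $(p,q)$ by an element of type $(i,i)$, and all components of $b$ have $P\le i$. Moreover, $b$ is torsion by \eqref{chain}, and $P\ge1$ on $\sA^i_\ver$. By \eqref{three}, \eqref{free} and Lemma \ref{rescale}, the element $x^{i-1}b$ is a coboundary for $d+x\eta$. Hence $\beta\in\sB_{i-1}(\chi,\eta)$.
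\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Section \ref{cover}, we may take $\lambda=1$. Put $e=\sS_1(T_i(X,\phi))$.

We first transfer Proposition \ref{key} to the model $M$. A class lies in $\sB_r(\chi,\zeta)$ if and only if it has a representative $b$ such that $x^rb$ is a coboundary modulo $x^{r+1}$ in $K(\chi,\zeta)$. This truncated complex depends algebraically on $(\chi,\zeta)$. By Chevalley's theorem, for each $r$ the conditions
$$\sB_r(\chi,\eta)\subset\sB_{m-1}(\chi,\eta),\qquad\bigcap_{z\in\cc^*}\sB_r(\chi,\eta_z)\subset\sB_{i-1}(\chi,\eta)$$
define a constructible subset of $\TT$. This subset contains the good characters, hence a dense open set. The holomorphic curve $y\mapsto L_{y\theta}$ is Zariski dense in $\TT$. So, for all but countably many $y$, the conditions hold at $\chi=L_{y\theta}$ for every $r$.

Choose such a $y=c^2\ne0$ close to $0$. By Proposition \ref{model}, the complex $M_z=M(\theta+x\eta_z)$ is isomorphic to $M(y\theta+cx\eta_z)$, which is homotopy equivalent to $K(L_{y\theta},c\eta_z)$. At $x=0$ these identifications do not depend on $z$. Therefore
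\begin{equation}\label{transfer}
e_i(M_1)\le m-1,\qquad\bigcap_{z\in\cc^*}\sB_r(M_z)\subset\sB_{i-1}(M_1)\quad\text{for all }r.
\end{equation}
Proposition \ref{model}(a), with $\tau=(x,x)$, gives
$$M(x^2\phi)=x^WM_1x^{-W}.$$
The left side has $e_i=2e$, and the weights of $H^i(X)$ are at least $i$.

Suppose that $i\ge n$. The weights of $H^{i+1}(X)$ are at most $2n$. Lemma \ref{rescale} and \eqref{transfer} give $2e\le(m-1)+(2n-i)=2m-1$, and so $e\le m-1$.

Suppose that $1\le i\le n-1$, so that $m-1=i$. Let $v\in H^{i+1}(X)[[x]]$ be torsion in $\coker M^i(x^2\phi)$. Then $v'=x^{2i+2-W}v$ is a torsion cocycle of $M_1$, and its class is killed by $x^i$. Its constant term $v'(0)$ has weight $2i+2$, hence type $(i+1,i+1)$ by \eqref{range}. The element $(z,z^{-1})\in(\cc^*)^2$ fixes $v'(0)$ and carries $M_1$ to $M_z$. So the class of $v'(0)$ lies in $\sB_i(M_z)$ for all $z$. By \eqref{transfer}, it lies in $\sB_{i-1}(M_1)$.

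Thus $[v']=u+xu'$ in $H^{i+1}(M_1)$, with $x^{i-1}u=0$. The class $u'$ is torsion, so $x^iu'=0$. It follows that $x^{i-1}[v']=0$. Lemma \ref{rescale} now gives $2e\le(i-1)+(i+2)=2i+1$, and so $e\le i$.
\end{proof}

\section{Optimality of the bounds}

Let $E$ be an elliptic curve, and let $\phi,\psi$ be a basis of $H^1(E,\zz)$. Our examples of weight one are smooth varieties mapping to $E$ with connected general fibre. The pull-back of $\phi$, denoted by the same letter, is then an epimorphism of weight one.

Let $\sL$ be the local system with stalk $R$ and monodromy $t^\phi$. Put $\sJ_r=\sL/(t-1)^r\sL$, regarded as a $\cc$-local system on $E$. Then $\Sym^k\sJ_2\cong\sJ_{k+1}$. Writing $E=S^1\times S^1$, we find
\begin{equation}\label{jordan}
H^1(E,\sJ_r\otimes_\cc\sL)\cong H^2(E,\sJ_r\otimes_\cc\sL)\cong R/(t-1)^r.
\end{equation}
If $V$ is a local system of finite rank on a dense Zariski open subset $U\subset E$, then
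\begin{equation}\label{vanish}
H^0(U,V\otimes\sL)=0,\qquad H^2_c(U,V\otimes\sL)\text{ is a torsion module}.
\end{equation}
Indeed, a loop with $\phi=1$ acts on the stalk by $At$ for a constant matrix $A$, and $\det(At-1)\ne0$.

The local systems used below are the familiar logarithm sheaf of $E$ and its dual. The work lies in making their Jordan blocks survive in the Alexander module of a smooth variety, and, below the middle degree, in lengthening them by one.

\subsection{The middle degree}
\begin{prop}\label{middle}
For every $n\ge1$, there is a smooth quasi-projective $n$-fold $X$ over $E$ with $\sS_1(T_n(X,\phi))\ge n$.
\end{prop}

\begin{proof}
For $n=1$ take $X=E$. Let $k=n-1\ge1$. Blow up $E\times E$ at the origin, and remove the strict transforms of $E\times\{0\}$ and of the diagonal. These are disjoint sections of the first projection. Let $f:S\to E$ be the resulting family. There is an exact sequence of sheaves on all of $E$,
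$$0\longrightarrow\cc_E\longrightarrow R^1f_!\cc\longrightarrow H^1(E)\otimes\cc_E\longrightarrow0.$$
So $R^1f_!\cc$ is a local system. Its stalk at $y\ne0$ is $H^1(E,\{0,y\})$. When $y$ travels along a loop, a path from $0$ to $y$ changes by that loop. Hence the preimage of $\cc\phi$ in $R^1f_!\cc$ is isomorphic to $\sJ_2$.

The $k$-th fibre power of $S$ over $E$ is smooth and irreducible over $U=E\setminus\{0\}$. Let $X$ be a projective resolution of the closure of this open part, chosen to be an isomorphism over $U$. Let $h:X\to E$ be the projection, and put $\sH=R^kh_!\cc$. The map from $X$ to the fibre power is proper. The K\"unneth map followed by pull-back therefore gives a morphism of sheaves on $E$,
$$\sJ_n\cong\Sym^k\sJ_2\longrightarrow(R^1f_!\cc)^{\otimes k}\longrightarrow\sH,$$
which is injective over $U$.

Both arrows in
$$H^1(E,\sJ_n\otimes\sL)\longrightarrow H^1(U,\sJ_n\otimes\sL)\longrightarrow H^1(U,\sH\otimes\sL)$$
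are injective. For the first, this is because $\pi_1(U)\to\pi_1(E)$ is onto. For the second, apply \eqref{vanish} to $\sH/\sJ_n$ on $U$. The composite factors through $H^1(E,\sH\otimes\sL)$, so this module contains $R/(t-1)^n$ by \eqref{jordan}.

It is the term $E_2^{1,k}=E_\infty^{1,k}$ of the Leray spectral sequence for $H^*_c(X,\sL)$. The term $E_\infty^{2,k-1}$ is torsion, being a quotient of $H^2_c(U,R^{k-1}h_!\cc\otimes\sL)$. Hence $R/(t-1)^n$ is a subquotient of the torsion of $H_c^n(X,\sL)$. By Poincar\'e duality, the latter module is $H_n(X^\phi)$, up to the involution $t\mapsto t^{-1}$.
\end{proof}

\subsection{Below the middle degree}
\begin{prop}\label{below}
For $1\le i<n$, there is a smooth affine $n$-fold $X$ over $E$ with $\sS_1(T_i(X,\phi))\ge i+1$.
\end{prop}

\begin{proof}
Put $k=i-1$. We construct a class $c\in H^{i+1}(Y,\sL)$ giving a block of size $i$, and then make $c$ divisible by $t-1$ without changing its annihilator.

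\emph{Step 1: a block of size $i$.} Let $\Pi\to E\times E$ be the $\cc^*$-bundle associated with the Poincar\'e bundle. Its Chern class is $\pm(\phi_1\psi_2-\psi_1\phi_2)$, where the indices refer to the two factors. The first projection makes $\Pi$ a topological fibre bundle over $E$, whose fibre over $0$ is $E\times\cc^*$. The first cohomology of this fibre has a basis $\phi_2,\psi_2,\delta$, with $\delta$ coming from $\cc^*$. A loop $\gamma$ in the base fixes $\phi_2$ and $\psi_2$, and sends $\delta$ to $\delta\pm(\phi(\gamma)\psi_2-\psi(\gamma)\phi_2)$. So the quotient of this local system by $\cc\phi_2$ is $\sJ_2$, with generator $\delta$.

Take the $k$-th fibre power of $\Pi$ over $E$, which is $E$ when $k=0$. By Jouanolou's lemma \cite{Jo}, it carries a bundle of affine spaces whose total space $Y$ is affine. Let $f:Y\to E$ be the projection, which is smooth, and put $Y_0=f^{-1}(0)$. The sheaves $R^qf_*\cc$ are local systems. By the K\"unneth formula, there is a surjection $R^kf_*\cc\to\sJ_{k+1}$ which sends $\nu=\delta_1\cdots\delta_k\in H^k(Y_0)$ to a generator.

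The Gysin map $H^k(Y_0,\sL)\to H^{k+2}(Y,\sL)$ factors as
$$H^k(Y_0)\otimes R\longrightarrow H^2(E,R^kf_*\cc\otimes\sL)\longrightarrow H^{k+2}(Y,\sL).$$
The first arrow is the projection to coinvariants. The second is injective, because the column $E_2^{0,*}$ of the Leray spectral sequence vanishes by \eqref{vanish}. Let $c\in H^{k+2}(Y,\sL)$ be the image of $\nu\otimes1$. It is torsion, and by \eqref{jordan} the module $Rc$ surjects onto $R/(t-1)^{k+1}$.

\emph{Step 2: removing a hypersurface.} The coordinates on the $k$ copies of $\cc^*$ are invertible functions on $Y_0$. Since $Y$ is affine, they extend to regular functions $w_1,\dots,w_k$ on $Y$. Put $w=w_1\cdots w_k$ and $Y^\circ=\{w\ne0\}$. Then $Y_0\subset Y^\circ$, and $\nu$ extends to a class in $H^k(Y^\circ)$.

Let $\Lambda$ be the total space of the line bundle $\sO_Y(Y_0)$, and let $\sigma$ be a section with divisor $Y_0$. Define
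$$D=\{\ell\in\Lambda\mid w\ell=\sigma\},\qquad X=\Lambda\setminus D.$$
As $w$ and $\sigma$ have no common zero, the closed hypersurface $D$ is the graph of $\sigma/w$ over $Y^\circ$. The variety $X$ is smooth, connected and affine. Moreover, $D$ meets the zero section transversally along $Y_0$. Identify $D$ with $Y^\circ$, and the cohomology of $\Lambda$ with that of its zero section. With coefficients in either $\cc$ or $\sL$, the Gysin map of $D\subset\Lambda$ is then the composite
\begin{equation}\label{composite}
H^k(Y^\circ,-)\xrightarrow{\ \text{restriction}\ }H^k(Y_0,-)\xrightarrow{\ \text{Gysin}\ }H^{k+2}(Y,-).
\end{equation}
Its image is the kernel of $H^{k+2}(Y,-)\to H^{k+2}(X,-)$.

With coefficients in $\cc$, this image contains the reduction of $c$ modulo $t-1$, because $\nu$ extends to $Y^\circ$. By the exact sequence $0\to\sL\xrightarrow{t-1}\sL\to\cc\to0$, the pull-back of $c$ to $X$ therefore equals $(t-1)c'$ for some $c'\in H^{k+2}(X,\sL)$.

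With coefficients in $\sL$, we claim that the first arrow of \eqref{composite} is zero. Let $\kappa\in H^k(Y^\circ,\sL)$. The map $Y^\circ\to E$ is a topological fibre bundle over some dense Zariski open set $U$. By \eqref{vanish}, $\kappa$ vanishes on the fibres over $U$. Trivialize $\sL$ over a disc around $0$. Since $Y^\circ\to E$ is a submersion, every compact cycle in $Y_0$ can be moved over this disc, inside $Y^\circ$, into a fibre over $U$. So $\kappa$ vanishes on all cycles in $Y_0$, which proves the claim.

Hence $H^{k+2}(Y,\sL)\to H^{k+2}(X,\sL)$ is injective, and $(t-1)Rc'\cong Rc$. It follows that $c'$ is torsion, with annihilator divisible by $(t-1)^{k+2}$. By the Universal Coefficient Theorem, $\sS_1(T_i(X,\phi))\ge k+2=i+1$.

\emph{Step 3: the dimension.} After multiplying $X$ by an affine space, we may assume $\dim X\ge n$. Let $X_0\subset X$ be a general affine linear section of dimension $n$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, Section 5.1]{GM}, the pair $(X,X_0)$ is $n$-connected. Since $1\le i<n$, the inclusion induces an isomorphism of fundamental groups and an isomorphism $H_i(X_0^\phi)\cong H_i(X^\phi)$. So $X_0$ is the required variety.
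\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorems \ref{main1} and \ref{main2}, only the lower bounds have to be checked.

(a) For $i=0$, take $E\times\cc^{n-1}$. For $1\le i<n$, use Proposition \ref{below}. For $i\ge n$, put $m=2n-i$, and multiply the $m$-fold of Proposition \ref{middle} by $\mathbb P^{n-m}$. By the K\"unneth formula, its block of size $m$ reappears in degree $m+2(n-m)=i$.

(b) Let $(X_1,\phi_1)$ be the example of (a) in dimension $n-1$ and degree $i-1$. Let $X_2=\cc^*\setminus\{1\}$, and let $\phi_2$ be the winding number around $0$. Then $\phi=\phi_1+\phi_2$ has mixed type on $X=X_1\times X_2$. The chain complex of $X^\phi$ is the tensor product over $R$ of the chain complexes of the two covers, and $H_1(X_2^{\phi_2})\cong R$. So $H_{i-1}(X_1^{\phi_1})$ is a direct summand of $H_i(X^\phi)$. It has a block of size $m(n-1,i-1)=\min\{i,2n-i-1\}$.
\end{proof}

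\end{document}
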